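\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\eps{\varepsilon}
\newcommand\La{\Lambda}
\newcommand\bp{{\mathbf p}}
\newcommand\cS{{\mathcal S}}
\newcommand\conn{\leftrightarrow}

\begin{document}
\title{Percolation on lattices with transcendental critical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duality and the star--triangle transformation give polynomial equations for the
critical surfaces of many planar percolation models. We show that such equations
cease to exist once paths can cross without meeting. For every lattice of
dimension at least three, and every two-dimensional lattice with a crossing (for
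example, the square lattice with both diagonals), the critical surface of bond
percolation with periodic edge probabilities of a suitable period lies in no
algebraic hypersurface. The proof recovers an elliptic integral from the critical
surface by operations that preserve algebraicity.
\end{abstract}

\section{Introduction and results}

In this paper a {\em lattice of dimension $d$} is a connected, locally finite
graph $\La$ whose vertex set is a subset of $\RR^d$ without accumulation points,
and on which the translations in $\Z^d$ act as automorphisms. Given a {\em period}
$N\ge1$, the edges of $\La$ fall into finitely many orbits under $N\Z^d$, say $m$.
For $\bp\in[0,1]^m$, let the edges be open independently, those in the $i$th orbit
with probability $p_i$. We say that $\bp$ {\em percolates} if there is almost surely
an infinite open cluster. The {\em critical surface} $\cS_N(\La)$ is the boundary,
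in $[0,1]^m$, of the set of percolating vectors. It is {\em algebraic} if some
non-zero real polynomial vanishes on it. Note that a surface made of finitely many
algebraic pieces is algebraic in this sense.

The search for exact critical surfaces began with Sykes and Essam~\cite{SE}, who
predicted the equations
\[
 p_1+p_2=1\qquad\text{and}\qquad p_1+p_2+p_3-p_1p_2p_3=1
\]
for the square and triangular lattices; see Kesten~\cite{Kesten} and
Grimmett~\cite{GG} for proofs. Such results rest on the fact that a plane lattice
and its dual become critical together. Bollob\'as and Riordan~\cite{BR} gave a short
proof of this for lattices with a rotational symmetry, and Sheffield~\cite{Sheffield}
proved the underlying non-coexistence theorem with no symmetry beyond translations.
Many further exact solutions are now known, among them the self-dual configurations
of Ziff and Scullard~\cite{ZS,BR2} and the isoradial models of Grimmett and
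Manolescu~\cite{GM}. In each case the answer is algebraic. Polynomial equations have
also been proposed for unsolved lattices, as conjectures or as approximations, by
Wu~\cite{Wu} and by Scullard and Ziff~\cite{SZ}. For the Ising model, the critical
surface of every plane lattice is algebraic, by results of Li~\cite{Li} and of
Cimasoni and Duminil-Copin~\cite{CDC}.

It is natural to ask whether the unsolved percolation models also have algebraic
critical surfaces, which we have merely failed to find. Numerical work can reject
a given polynomial, but not all polynomials, and we know of no lattice for which
the question has been answered in the negative. Our aim is to do this for a very
wide class of lattices.

Let us say that a two-dimensional lattice {\em has a crossing} if it contains two
vertex-disjoint doubly infinite paths, one running from end to end of a horizontal
strip of finite width, and the other from end to end of a vertical one. Examples
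are the square lattice with both diagonals added to each face, and the slab
$\Z^2\times\{0,1\}$. A plane lattice has no crossing, and this is the topological
fact on which duality arguments depend.

\begin{theorem}\label{th1}
Let $\La$ be a lattice of dimension at least $3$, or a two-dimensional lattice with
a crossing. Then there is an $N$ such that $\cS_N(\La)$ is not algebraic.
\end{theorem}

In particular, this applies to $\Z^d$ for every $d\ge3$. The period given by the
proof is large, but the obstruction comes from one small example.

\begin{theorem}\label{th2}
There is a two-dimensional lattice $G$, with $8$ vertices and $18$ edges per unit
cell, such that $\cS_1(G)$ is not algebraic.
\end{theorem}

These results leave two things open: they do not cover plane lattices, and they do
not show that any individual critical probability is a transcendental number.

Both theorems are proved in the next section; the final section treats site
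percolation and returns to the planar case. The idea of detecting non-solvability by
degenerating an anisotropic model goes back to Guttmann and Enting~\cite{GE}, and was
made rigorous for the generating function of self-avoiding polygons by
Rechnitzer~\cite{Rech}. Our mean-field limit is in the spirit of the spread-out limits
of Penrose~\cite{Penrose} and of Bollob\'as, Janson and Riordan~\cite{BJR}. The use of a
logarithmic singularity to prove transcendence is classical; see Flajolet~\cite{Fl}.

\section{The proof}

Here is the plan. Long horizontal and vertical rods, joined weakly where they cross,
percolate like a branching process, so their critical point can be computed in the
limit. If a subcritical model $H$ is attached weakly to the rods, then the critical
point moves by an amount given by the susceptibility of $H$. We choose $H$ so that a
Taylor coefficient of this susceptibility counts pairs of lattice paths, and hence
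leads to the elliptic integral $\sum_n\binom{2n}{n}^2z^n$. Each of these steps takes
algebraic functions to algebraic functions, provided that we keep the degrees bounded.

Let $R$ be an infinite set of reals. A function $f:R\to\RR$ has {\em degree at most
$D$} if $P(r,f(r))=0$ for all $r\in R$, for some non-zero real polynomial $P$ of total
degree at most $D$.

\begin{lemma}\label{ldeg}
A pointwise limit of functions of degree at most $D$ has degree at most $D$.
If $f$ and $g$ have degree at most $D$, then the degrees of $f+g$, of $fg$, of any
constant multiple of $f$ and, if $f$ has no zeros, of $1/f$, are bounded in terms
of $D$.
\end{lemma}
\begin{proof}
For the first statement, normalize the polynomials so that their coefficient vectors
have length $1$, and pass to a convergent subsequence.

For the second, view the polynomials for $f$ and $g$ as polynomials in their second
variable. As $R$ is infinite, their degrees $n,l$ in this variable are positive. Let
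$A(r)$ and $B(r)$ be the leading coefficients, and $y_i$ and $y_j'$ the roots. Then
$A^{l+1}B^{n+1}\prod_{i,j}(z-y_i-y_j')$ is a non-zero polynomial in $(r,z)$ of bounded
degree, and it vanishes at $(r,f(r)+g(r))$ for every $r\in R$. The product is treated
in the same way, and the other two cases are immediate.
\end{proof}

We now define $G$. For each $x\in\Z^2$ there are eight vertices
$a_x$, $b_x$, $c^1_x$, $c^2_x$, $c^3_x$, $u_x$, $u'_x$, $v_x$. They are placed at
distinct points near $x$, and we say that they have {\em position} $x$. With $e_1,e_2$
the coordinate vectors, the edges, and the probabilities that we shall give them, are
as follows.
\[
\begin{array}{ll}
 c^i_xc^i_{x+e_1},\quad c^i_xc^i_{x+e_2}\qquad(i=1,2) & p\\[2pt]
 c^3_xc^3_{x+e_1+e_2} & r\\[2pt]
 a_xc^i_x,\quad b_xc^i_x\qquad(i=1,2,3) & \alpha_i,\quad \beta_i\\[2pt]
 u_xu_{x+e_1},\quad u'_xu'_{x+e_1},\quad v_xv_{x+e_2}\qquad & 1-s\\[2pt]
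 u_xa_x,\quad u'_xb_x & \kappa\sqrt s,\quad \kappa'\sqrt s\\[2pt]
 v_xu_x,\quad v_xu'_x & \eps
\end{array}
\]
Let $H$ be the graph formed by the first three rows. Its parameters
$p,r,\alpha_i,\beta_i$ will always lie in $[0,1/100]$. Since $H$ has maximum degree $6$,
counting paths shows that its clusters have expected size less than $2$, and that its
connection probabilities decay exponentially. Writing $\Pr_H$ for percolation on $H$
alone, set
\[
 \chi_{ab}=\sum_{y}\Pr_H(a_0\conn b_y),\qquad
 \chi_{aa}=\sum_{y:\,y_2\ne0}\Pr_H(a_0\conn a_y),
\]
define $\chi_{bb}$ in the same way as $\chi_{aa}$, and put
\[
 Q=\kappa^2\chi_{aa}+2\kappa\kappa'\chi_{ab}+\kappa'^2\chi_{bb}.
\]
The next lemma locates the critical value of $\eps$ when $s$ is small.

\begin{lemma}\label{lrod}
There is an absolute constant $C$ with the following property. Fix the parameters of
$H$, fix $0\le\kappa,\kappa'\le\mu\le1/4$ and $\lambda>0$, and let $\eps=\lambda s$.
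\begin{enumerate}
\item[\rm(i)] If $8\lambda^2(1+Q+C\mu^4)<1$ then, for all small enough $s$, the open
clusters of $G$ have finite expected size.
\item[\rm(ii)] If $8\lambda^2(1+Q-C\mu^4)>1$ then, for all small enough $s$, there is
almost surely an infinite open cluster in $G$, even after each vertex has been deleted
independently with probability $s^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the set of vertices $u_x$ and $u'_x$, and let $K$ be obtained from $G$ by
removing the vertices $v_x$. The graph induced by $W$ is a union of horizontal
{\em lines}. A {\em rod} is an open cluster of the edges of probability $1-s$; the rod
of a given vertex has expected size $\ell=(2-s)/s$. Below, $C_1,C_2$ are absolute
constants, and $o(1)$ refers to $s\to0$ with everything else fixed.

\smallskip
(i) Set
\[
 \chi_K=\sum_{w\in\{u_0,u_0'\}}\ \sum_{w'\in W}\Pr(w\conn w'\text{ in }K).
\]
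A path in $K$ between vertices of $W$ consists of segments of lines, possibly trivial,
separated by {\em excursions} through $H$. The expected number of vertices of $W$
reached from a given one by an open excursion is at most $2\mu^2s$. We bound $\chi_K$
according to the number of excursions used.

Paths with no excursion contribute $2\ell$. Paths with one excursion, whose ends lie on
different lines, contribute at most $\ell^2sQ$. Suppose next that a path from $w$ to
$w'$ has one excursion, whose ends $w_1,w_2$ lie on the same line, and that $w$ and $w'$
lie in different rods. Then some edge of the line between $w_1$ and $w_2$ is closed, and
this edge is not on the path. Summing over this edge, and using exponential decay in
$H$, such pairs contribute $O(\ell^2s^2)=O(1)$. Finally, by the van den Berg--Kesten
inequality~\cite{BK}, paths with two or more excursions contribute at most
$2\ell\sum_{k\ge2}(2\mu^2s\ell)^k$. Since $s\ell\le2$, we obtain
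\[
 s\chi_K\le4+4Q+C_1\mu^4+o(1).
\]
If $C$ is large enough, it follows that $\eps^2\ell\chi_K<1$ for small $s$.

A path from $v_0$ to $v_y$ consists of vertical segments separated by pieces made up
of an $\eps$-edge, a path in $K$, and another $\eps$-edge. Applying the same inequality
again,
\[
 \sum_y\Pr(v_0\conn v_y)\le\ell\sum_{k\ge0}(\eps^2\ell\chi_K)^k<\infty.
\]
Adding an initial and a final piece to each decomposition gives the same conclusion for
paths between arbitrary vertices.

\smallskip
(ii) Fix integers $L,h\ge1$. The {\em short rod} of a vertex is the part of its rod
within distance $L/s$ of it. Its expected size $\ell_L$ satisfies
$s\ell_L\to2(1-e^{-L})$. The {\em window} of $v_x$ consists of the vertices $v_y$ in the
same column within distance $L/s$. The {\em region} of a vertex $w\in W$ is the part of
$K$ within horizontal distance $3L/s$ and vertical distance $h$ of $w$. Let $A(w)$ be the
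set of vertices of $W$ joined to $w$ by an open path in this region. Our first task is to
bound $\E|A(w)|$ from below.

Let $I$ be the short rod of $w$. A {\em link} is a pair $(w_1,w_2)$, with $w_1\in I$ and
$w_2$ on another line, joined by an open excursion staying within $\ell^\infty$-distance
$h$ of $w_1$. Let $X$ be the number of links. The sum of $\E X$ over $w=u_0,u_0'$ is
$\ell_LsQ_h$, where $Q_h\uparrow Q$ as $h\to\infty$.

Two distinct links use at least three edges of probability at most $\mu\sqrt s$, so pairs
of links starting within distance $2h$ of each other contribute $o(1)$ to $\E\binom X2$.
Links starting further apart are independent given $I$, and contribute at most
$(2\mu^2s)^2\,\E|I|^2$. Hence $\E\binom X2\le C_2\mu^4+o(1)$.

The number of lines hit by links is at least $X-\binom X2$. On each such line choose the
end of one link. Its short rod lies in $A(w)$, and has conditional expected size $\ell_L$.
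Thus
\begin{equation}\label{elow}
 \E|A(u_0)|+\E|A(u_0')|\ge\ell_L\bigl(2+\ell_LsQ_h-2C_2\mu^4-o(1)\bigr).
\end{equation}

Next we define a branching random walk, whose {\em particles} are vertices $v_x$. To find
the children of a particle, we
\begin{enumerate}
\item[(a)] examine the edges in its window, to find its short rod;
\item[(b)] examine the $\eps$-edges at this short rod, calling the ends in $W$ of the open
ones {\em entry points};
\item[(c)] for each entry point $w$, examine the edges in its region, to find $A(w)$;
\item[(d)] examine the $\eps$-edges at $A(w)$, the other ends of the open ones being the
children.
\end{enumerate}
In the branching random walk, every examination uses fresh randomness, even if the edge
has been examined before. The mean number $m_s$ of children is $\eps^2\ell_L$ times the
left-hand side of~\eqref{elow}. So, if $C$ is large enough, we may fix $L$, $h$ and $m_0>1$
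such that $m_s\ge m_0$ for all small $s$. The numbers of open edges found in (b) and (d)
are dominated by binomial variables with bounded means. Hence the numbers of entry points
and of children have second moments bounded uniformly in $s$.

Let $m_s\nu(y)$ be the expected number of children at displacement $y$. The probability
distribution $\nu$ is symmetric, since $x\mapsto-x$ is a symmetry of the model, and it is
supported on $\|y\|_\infty\le3L/s$. By considering one vertical and one horizontal segment,
$\nu(y)\ge cs^2$ for $\|y\|_\infty\le1/s$, where $c>0$ does not depend on $s$.

For $z\in\Z^2$ let $B_z$ be the square of side $1/(2s)$ centred at $z/s$. Start a random
walk with step distribution $\nu$ in $B_z$, and let $z'$ be $z+e_1$ or $z+e_2$. By
Chebyshev's inequality, at any given time up to $k$ the walk is within $O(\sqrt k/s)$ of its
start with probability at least $1/2$. From there it can be steered into $B_{z'}$ in a
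prescribed number $O(\sqrt k)$ of steps, along a chain of squares of side $1/(2s)$, each
step having probability at least $c/5$. So a particle in $B_z$ has on average at least
$m_0^ke^{-O(\sqrt k)}$ descendants of generation $k$ in $B_{z'}$. Fix $k$, independently of
$s$, so that this is at least $2$.

Fix $\eta>0$ such that oriented site percolation on $\Z^2$ with density $1-3\eta$
percolates. By the inequalities of Chebyshev and Markov, there are $M$ and $M_1$,
independent of $s$, such that the following holds. If we start with any $M$ particles in
$B_z$, then with probability at least $1-\eta$ generation $k$ has at least $M$ particles in
each of $B_{z+e_1}$ and $B_{z+e_2}$, and at most $M_1$ particles and entry points occur
altogether.

We now couple this process to percolation on $G$, using a dynamic block construction as
in~\cite{GMa}. Begin with $M$ particles in distinct columns of $B_0$, and consider the points
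$z\in\Z_+^2$ in increasing order of $z_1+z_2$. We make an {\em attempt} at $z$ if $z=0$, or if
an attempt at $z-e_1$ or $z-e_2$ has succeeded. In the attempt we run the process for $k$
generations from $M$ particles in $B_z$, namely the initial ones or those left by that
successful attempt. The $\eps$-edges are examined one at a time. The true state of an edge
is defined to be the state found when it is first examined, and edges never examined are
sampled at the end. The true configuration then has the correct distribution.

A new particle {\em collides} if its window meets that of an earlier particle, and a new entry
point collides if its region meets that of an earlier entry point; `earlier' refers to all
attempts so far. As soon as a point collides, or the attempt would have more than $M_1$
points, we discard the new point and abandon the attempt. If the attempt is completed, we
look at which vertices in the windows and regions it has examined are deleted. It
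{\em succeeds} if there are none, and generation $k$ has at least $M$ particles in each of
$B_{z+e_1}$ and $B_{z+e_2}$.

Since the windows and regions examined are disjoint, no vertex is tested twice, and no edge
is examined twice in (a) or (c). An $\eps$-edge can be examined at most once in (b) and at most
once in (d). If it is found open on the second occasion, then it produces a collision. So every
edge found open in a successful attempt is truly open.

An attempt stays within distance $O(1/s)$ of its square, so only a bounded number $M_2$ of
earlier points are close enough to cause a collision. In any one step (b) or (d), at most
$8h+2$ of the edges examined could give a collision with a given earlier point. Hence,
conditional on the past, a collision has probability at most $M_1M_2(8h+2)\lambda s=o(1)$.
An attempt tests $O(1/s)$ vertices, so it finds a deleted one with probability $o(1)$.

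Thus, for small $s$, each attempt succeeds with conditional probability at least $1-3\eta$.
With positive probability infinitely many attempts succeed, and then one of the $M$ initial
particles lies in an infinite open cluster of undeleted vertices. Kolmogorov's
$0$/$1$-law completes the proof.
\end{proof}

We turn to the susceptibility of $H$. The vertices $c^i_x$ form {\em layer $i$}. Let
$\tau_i(x)$ be the probability that $c^i_0$ and $c^i_x$ are joined within this layer, and set
\[
 \chi_i=\sum_x\tau_i(x),\qquad B_{ij}=\sum_x\tau_i(x)\tau_j(x),\qquad
 T=\sum_x\tau_1(x)\tau_2(x)\tau_3(x).
\]
Writing $\tau_p$ for the connectivity function of the square lattice, we have
\begin{equation}\label{eT}
 T=2F_p(r)-1,\qquad\text{where}\qquad F_p(r)=\sum_{n\ge0}\tau_p(n,n)^2r^n.
\end{equation}

\begin{lemma}\label{lcoef}
The function $\chi_{ab}$ is analytic in the $\alpha_i$ and $\beta_i$ near $0$. If $\Delta_S$
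denotes the coefficient of $\prod_{i\in S}\alpha_i\beta_i$ in its Taylor series, then
$\Delta_{\{i\}}=\chi_i$, $\Delta_{\{i,j\}}=-B_{ij}$, and
\[
 \Delta_{\{1,2,3\}}=7T+6\chi_1\chi_2\chi_3-4(B_{12}\chi_3+B_{13}\chi_2+B_{23}\chi_1).
\]
\end{lemma}
\begin{proof}
Write $\chi_{ab}$ as a sum over the possible clusters of $a_0$. There are at most $6^{2n}$
clusters with $n$ edges, and each has at most $6(n+1)$ boundary edges. So the sum converges
uniformly for complex parameters of modulus at most $1/100$. The same bound shows that the
corresponding polynomials for large finite boxes converge uniformly to $\chi_{ab}$. Hence we
may compute Taylor coefficients term by term.

Thus $\Delta_S$ is a sum over $y$, and over the ways of choosing one edge $a_{x_i}c^i_{x_i}$ and
one edge $b_{y_i}c^i_{y_i}$ for each $i\in S$. The summand is the coefficient of
$\prod_{i\in S}\alpha_i\beta_i$ in $\Pr_H(a_0\conn b_y)$ when all other edges at the $a$- and
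$b$-vertices are closed. In this situation layer $i$ acts as a single edge between $a_{x_i}$ and
$b_{y_i}$, open with probability $\alpha_i\beta_i\tau_i(y_i-x_i)$, independently for different $i$.

The coefficient vanishes unless each of these $|S|$ edges lies on a path from $a_0$ to $b_y$,
and any such path has odd length. So either all the edges join $a_0$ to $b_y$, which gives the
sign $(-1)^{|S|-1}$, or $|S|=3$ and they form a path, which gives the sign $+1$. The first case
contributes $\chi_i$, $-B_{ij}$ or $T$. In the second, a path using the layers in the order
$i,j,k$ has displacements $z_1,z_2,z_3$ with $z_1+z_2\ne0$ and $z_2+z_3\ne0$. As the $\tau_i$ are
even functions, these paths contribute
\[
 \chi_i\chi_j\chi_k-B_{ij}\chi_k-\chi_iB_{jk}+T.
\]
Summing over the six orders gives the result.
\end{proof}

Say that $\La$ {\em contains $G$ with period $N$} if the orbits of its edges under $N\Z^d$ can be
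labelled {\em kept}, {\em contracted} and {\em deleted} as follows. The contracted edges form
finite components. After the contractions and deletions, every component is a single vertex or a
copy of $G$, and there is at least one copy. Finally, each kept orbit consists of copies of one of
the $18$ types of edge of $G$. Of course, $G$ contains itself with period $1$.

\begin{lemma}\label{lemb}
Every lattice satisfying the hypothesis of Theorem~\ref{th1} contains $G$ with some period.
\end{lemma}
\begin{proof}
Since $\La$ is connected and periodic, any polygonal curve can be followed by a walk in $\La$ to
within a distance depending only on $\La$.

If $d\ge3$, draw $G$ periodically in $\RR^2\times[0,1/2]^{d-2}$ with polygonal edges and no
crossings, and take all translates of this drawing by $\Z^d$. If $d=2$, draw $G$ periodically in
the plane with simple polygonal edges, so that at each crossing just two edges meet, one horizontal
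and one vertical, and the crossing point has rational coordinates. In either case, dilate the drawing
by a large integer $N$, chosen so that the crossing points lie in $\Z^2$.

Assign to each vertex of the drawing a nearby vertex of $\La$, and replace each edge by a path in
$\La$ following it, making all choices periodically. Near a crossing point, use the appropriate
translates of the two disjoint paths in the definition of a crossing. If $N$ is large, two of our
paths meet only within a bounded distance of a common end. Keep one edge near the middle of each
path, contract the other edges of the paths, and delete everything else.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
By Lemma~\ref{lemb}, it suffices to show that $\cS_N(\La)$ is not algebraic whenever $\La$ contains
$G$ with period $N$. Suppose instead that a non-zero polynomial $P$ of degree $D$ vanishes on
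$\cS_N(\La)$. We shall consider functions of $r$ on the countable set $R=\Q\cap(0,1/100)$. The
constants $D_1,D_2,D_3$ below depend only on $D$.

Fix $p$, the $\alpha_i$ and the $\beta_i$, and fix $\kappa,\kappa'\le\mu$, where $\mu$ is small
enough that $Q+C\mu^4<1/2$ for all $r$. For the moment, also fix $s$. Let $\bp(\eps,r)$ be the vector
that gives the kept edges their probabilities in $G$, the contracted edges probability $1$, and the
deleted edges probability $0$. Given a small vector $\zeta$ with positive entries, define
$\bp^\zeta(\eps,r)$ by subtracting the entries of $\zeta$ on the contracted orbits and adding them on
all other orbits.

The conclusions of Lemma~\ref{lrod} survive this perturbation. If conclusion (i) holds, then the
clusters under $\bp(\eps,r)$ have expected size at most some $\chi<\infty$. Now open every edge
additionally with a small probability $\zeta'$. By the van den Berg--Kesten inequality, the expected
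size is at most $\chi\sum_k(\zeta'\Delta\chi)^k$, where $\Delta$ is the maximum degree of $\La$. So
$\bp^\zeta(\eps,r)$ does not percolate when $\zeta$ is small. If conclusion (ii) holds, regard a vertex
of $G$ as deleted when one of the edges contracted to form it is closed. For small $\zeta$ these events
are independent and have probability at most $s^2$, so $\bp^\zeta(\eps,r)$ percolates.

Let $\eps_\zeta(r)$ be the infimum of the $\eps$ for which $\bp^\zeta(\eps,r)$ percolates. Apply
Lemma~\ref{lrod}(i) with $\lambda=1/4$ and $r=1/100$, and Lemma~\ref{lrod}(ii) with $\lambda=1/2$ and
$r=0$. By monotonicity, if $s$ is small and $\zeta$ is small in terms of $s$, then
$s/4\le\eps_\zeta(r)\le s/2$ for all $r\in R$. In particular, $\bp^\zeta(\eps_\zeta(r),r)$ lies on
$\cS_N(\La)$. Now $P(\bp^\zeta(\eps,r))$ is a polynomial in $(\eps,r)$ of degree at most $D$, and it is
non-zero for all $\zeta$ outside a nowhere dense set. For such $\zeta$, Lemma~\ref{ldeg} shows that the
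function
\[
 r\mapsto\frac{s^2}{8\,\eps_\zeta(r)^2}\in[1/2,2]
\]
has degree at most $D_1$.

Let $\zeta\to0$ through such vectors, and then let $s\to0$, each time along a subsequence on which the
functions converge pointwise on $R$. The limit $f$ has degree at most $D_1$ and, by Lemma~\ref{lrod},
\[
 |f(r)-1-Q|\le C\mu^4\qquad\text{for all }r\in R.
\]
Take $(\kappa,\kappa')$ to be $(\mu,\mu)$, $(\mu,0)$ and $(0,\mu)$ in turn, and let $\mu\to0$ in
$(f-1)/\mu^2$. We find that $\chi_{aa}+2\chi_{ab}+\chi_{bb}$, $\chi_{aa}$ and $\chi_{bb}$ have bounded
degree. Hence $\chi_{ab}$ has degree at most $D_2$, for every choice of $p$, the $\alpha_i$ and the
$\beta_i$.

Each coefficient $\Delta_S$ in Lemma~\ref{lcoef} is the limit, as $\delta\to0$, of $\delta^{-2|S|}$ times
an alternating sum of at most $64$ values of $\chi_{ab}$, taken with every $\alpha_i$ and $\beta_i$ in
$\{0,\delta\}$. So these coefficients have bounded degree. By Lemma~\ref{lcoef}, $T$ is a polynomial in
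them. Using~\eqref{eT}, we conclude that $F_p$ has degree at most $D_3$ for every $0<p\le1/100$.

Counting paths in the square lattice gives
\[
 \tau_p(n,n)\le2(4p)^{2n}\qquad\text{and}\qquad\lim_{p\to0}p^{-2n}\tau_p(n,n)=\binom{2n}{n}.
\]
Thus $F_p$ is holomorphic in the disc $|r|<(4p)^{-4}$, and its polynomial equation holds throughout this
disc. Therefore $z\mapsto F_p(z/p^4)$ has degree at most $D_3$ on the interval $(0,4^{-4})$. Letting
$p\to0$ and using dominated convergence, so does
\[
 g(z)=\sum_{n\ge0}\binom{2n}{n}^2z^n.
\]
By analytic continuation, an equation $\sum_iA_i(z)g(z)^i=0$ holds for $0<z<1/16$, with polynomials $A_i$
that are not all zero.

However, $\binom{2n}{n}^2\sim16^n/(\pi n)$, so $g(z)\sim-\pi^{-1}\log(1-16z)$ as $z\uparrow1/16$. Among the
$A_i$ that vanish to the least order at $1/16$, take the one with $i$ largest. Its term dominates all the
others as $z\uparrow1/16$, so the sum cannot vanish, a contradiction.
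\end{proof}

\section{Consequences and extensions}

The proof shows more than the absence of a polynomial equation. It recovers the series $F_p$, and with it
the connectivities $\tau_p(n,n)$ of {\em subcritical} percolation on the square lattice for $p\le1/100$,
from the critical surface alone, using only arithmetic and limits. An exact formula of any kind for the
periodic critical surfaces of $\Z^3$, or of the slab with two layers, would therefore also give an
expression for these off-critical quantities.

Critical surfaces for site percolation are defined in the same way, with one parameter for each orbit of
vertices.

\begin{theorem}\label{th3}
Let $\La$ be a lattice of dimension at least $3$, or a two-dimensional lattice having a crossing whose two
paths are not joined by any edge. Then, for some period, the critical surface of site percolation on $\La$
is not algebraic.
\end{theorem}
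\begin{proof}
In the proof of Lemma~\ref{lemb}, shorten each path to an induced path. For large $N$, two paths now meet or
are adjacent only near a common end. Give one vertex near the middle of each path the probability of the
corresponding edge of $G$, give the other vertices of the paths probability $1$, and give all remaining
vertices probability $0$. This model is bond percolation on copies of $G$, with each vertex replaced by a
finite connected set. The proof of Theorem~\ref{th1} applies with vertices perturbed in place of edges; in
the bound on the expected cluster size, paths are split at the additionally opened vertices.
\end{proof}

The extra condition in Theorem~\ref{th3} excludes the square lattice with both diagonals. There is a good
reason for this: by the matching relation (see~\cite{Kesten,BR}), site percolation on that lattice is dual to
site percolation on the square lattice, and so is really a planar problem.

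This brings us to the main question left open: does some plane lattice have a critical surface that is not
algebraic? We expect so, and the kagome lattice is a natural candidate. Our argument cannot decide this, since
it needs long rods that cross while remaining almost always disconnected, and planarity rules these out.

\end{document}
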